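\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\HS}{{\rm HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The price of the matricial relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 90C22, 68Q17, 93D09; Secondary 46L07, 15A60}
\keywords{linear matrix inequality (LMI), matrix cube problem, semidefinite
programming, hardness of approximation, structured singular value}

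\begin{abstract}
Helton, Klep and McCullough relax a linear matrix inequality (LMI) by allowing
its variables to be matrices. Hard inclusion problems then become semidefinite
programs. The value of this method depends on two questions:
\begin{enumerate}[\rm (Q$_1$)]
\item can some other efficient test be less conservative?
\item how conservative is the relaxation when the pencil is not symmetric?
\end{enumerate}

For the matrix cube problem with coefficients of rank at most $r$, the
relaxation errs by at most the Ben-Tal--Nemirovski constant $\vartheta(r)$.
We prove that achieving any smaller factor is NP-hard, for every $r\ge2$.
With no bound on the rank, every constant factor is NP-hard. More generally,
for every fixed polytope of uncertainty blocks, the matricial relaxation has the
best worst-case error among polynomial time algorithms, unless ${\rm P}={\rm NP}$.

For complex pencils with $n$ coefficients of rank one, (Q$_2$) is the
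classical problem of the gap between the structured singular value $\mu$ and
its LMI upper bound. We show that the worst-case gap is $n^{1/2-o(1)}$. It is of
exact order $\sqrt{n/\log n}$ for matrices with $|M_{ij}|=|M_{ji}|$.
\end{abstract}

\maketitle

\section{Introduction and the statement of the main results}

This section fixes notation and presents the three main theorems, each with
the earlier work closest to it.

\subsection{Linear pencils and matrix cubes}
Let $A_1,\dots,A_g$ be real symmetric $d\times d$ matrices. The {\bf monic
linear pencil} $L(x)=I-\sum A_ix_i$ is evaluated at a tuple of symmetric
matrices by
\[
L(X)=I-\sum_{i=1}^g A_i\otimes X_i .
\]
The tuples, of all sizes, with $L(X)\succeq0$ form the {\bf matricial LMI set}
$\cD_L$. The scalar ones form the {\bf spectrahedron} $\cD_L(1)$.
Helton, Klep and McCullough \cite{HKM} proposed testing
$\cD_{L_1}(1)\subseteq\cD_{L_2}(1)$ through the stronger inclusion
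$\cD_{L_1}\subseteq\cD_{L_2}$, which they reduced to a semidefinite program
(SDP).

Their test case is the {\bf matrix cube problem}. Put
\[
\omega(L)=\max_{|x_i|\le1}\lambda_{\max}\Big(\sum A_ix_i\Big),\qquad
\widehat\omega(L)=\sup_{-I\preceq X_i\preceq I}
\lambda_{\max}\Big(\sum A_i\otimes X_i\Big).
\]
The largest cube about $0$ in $\cD_L(1)$ has radius $1/\omega(L)$, and the
largest matricial cube in $\cD_L$ has radius $1/\widehat\omega(L)$.
By \cite[Proposition 5.1]{HKM}, the latter is the estimate of Ben-Tal and
Nemirovski. They proved in \cite{BTN} that if every $A_i$ has rank at most $r$,
then
\begin{equation}\label{eq:btn}
\omega(L)\le\widehat\omega(L)\le\vartheta(r)\,\omega(L),\qquad
\frac1{\vartheta(r)}=\min_{\sum|a_k|=1}\E\Big|\sum_{k=1}^r a_k\zeta_k^2\Big|.
\end{equation}
Here $a\in\R^r$ and the $\zeta_k$ are independent standard Gaussians. One has
$\vartheta(2)=\pi/2$, $\vartheta(4)=2$ and $\vartheta(r)\sim\sqrt{\pi r}/2$.
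Helton, Klep, McCullough and Schweighofer \cite{HKMS} showed that
\eqref{eq:btn} is sharp for this relaxation. That leaves room for better
algorithms, such as the tightenings of \cite[\S5.2]{HKM} or the hierarchy
of \cite{KTT}.

\subsection{Main results on LMIs}
An algorithm {\bf approximates $\omega$ within $c$} if on rational input it
returns a number $t$ with $\omega\le t\le c\,\omega$.

\begin{thm}[Optimality for the matrix cube]\label{thm:cube}
Let $r\ge2$ and $1\le c<\vartheta(r)$. It is NP-hard to approximate $\omega(L)$
within $c$ on monic pencils whose coefficients $A_i$ have rank at most $r$.
With no restriction on the ranks, it is NP-hard to approximate $\omega(L)$
within any constant.
\end{thm}

The same phenomenon occurs for every polytopic uncertainty structure. Fix
rational symmetric $r\times r$ matrices $B_1,\dots,B_p$, not all negative
semidefinite, whose convex hull $\cK$ contains $0$. An instance is a tuple
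$V=(V_1,\dots,V_g)$ of $r\times d$ matrices. We ask for which $\rho$ the LMI
$I-\rho\sum V_i^*Y_iV_i\succeq0$ holds for all $Y_i\in\cK$. The answer is
governed by
\[
\omega_\cK(V)=\max_{Y_i\in\cK}\lambda_{\max}\Big(\sum_i V_i^*Y_iV_i\Big)
=\max_{|y|\le1}\sum_i h(V_iy),\qquad h(u):=\max_{Y\in\cK}u^*Yu .
\]
The matricial relaxation replaces convex weights by matrices:
\[
\widehat\omega_\cK(V)=\sup\Big\{\lambda_{\max}\Big(\sum_{i,l}
V_i^*B_lV_i\otimes P_{il}\Big)\ \Big|\ P_{il}\succeq0,\ \sum_lP_{il}=I\Big\}.
\]
If $\cK$ is a segment $[-J,J]$, these two numbers are $\omega(L)$ and
$\widehat\omega(L)$ for $A_i=V_i^*JV_i$. Define
\begin{equation}\label{eq:theta}
\theta(\cK)=\sup\frac{\E h(\xi)}{\E h(\gamma)}\in[1,\infty].
\end{equation}
The supremum is over finitely supported random vectors $\xi$ in $\R^r$ with
$\E h(\xi)>0$, and $\gamma$ is the centered Gaussian vector with covariance
$\E\xi\xi^*$.

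\begin{thm}[Optimality for every structure]\label{thm:opt}
Let $\cK$ be as above.
\begin{enumerate}[\rm (1)]
\item $\widehat\omega_\cK(V)$ is the value of an SDP of polynomial size.
If $\theta(\cK)<\infty$, then
$\omega_\cK\le\widehat\omega_\cK\le\theta(\cK)\,\omega_\cK$.
\item If $1\le c<\theta(\cK)$, then it is NP-hard to approximate $\omega_\cK$
within $c$.
\end{enumerate}
\end{thm}

Part (1) is the Gaussian argument of \cite{BTN}; the new assertion is (2).
It resembles Raghavendra's theorem on constraint satisfaction \cite{Rag}, but
the only input from complexity theory is the basic PCP theorem.

The case $r=2$ of Theorem \ref{thm:cube} was known. It follows from the
reduction in \cite{BTN} and the hardness of the little Grothendieck problem,
proved by Bri\"et, Regev and Saket \cite{BRS}. We follow their plan, which
builds on \cite{GRSW}, of encoding a formula in a subspace and testing it with
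the central limit theorem. Their objective is an $L_1$ norm over blocks of
coordinates. Ours is quadratic, so it can be large on vectors concentrated on
very few blocks. Proposition \ref{prop:subspace} deals with such vectors. Its
proof combines Khot's smoothing of parallel repetition \cite{Kho} with the
analytic method of Dinur and Steurer \cite{DS}.

\subsection{Pencils without symmetry}
In robust control the pencil need not be symmetric, and invertibility takes
the place of positivity. For $M\in\C^{n\times n}$ let
\[
L_M(x)=I-\diag(x)M=I-\sum_{i=1}^n(e_ie_i^*M)\,x_i .
\]
Every monic pencil with $n$ coefficients of rank one has the same determinant
as some $L_M$. Doyle's {\bf structured singular value} \cite{Doy,PD} is defined by
\[
1/\mu(M)=\inf\{\max_i|\delta_i| \mid \delta\in\C^n,\ \det L_M(\delta)=0\}.
\]
Allowing complex matrices $X_i$ in place of the $\delta_i$ defines its
matricial relaxation $\widehat\mu(M)$. By \cite{BFT,BGH} this is the standard
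LMI upper bound,
\begin{equation}\label{eq:scaling}
\widehat\mu(M)=\inf\{\|DMD^{-1}\|\mid D\succ0\text{ diagonal}\}.
\end{equation}

Doyle proved $\mu=\widehat\mu$ for $n\le3$. Whether a dimension-free bound
like \eqref{eq:btn} holds was long open \cite{TdJ}, until Treil \cite{Tre} showed
that $\widehat\mu/\mu$ is unbounded. Megretski \cite{Meg} showed that it grows
at most linearly in $n$. A logarithmic rate has been suggested as the likely
answer, and we know of no earlier polynomial lower bound.

Call $M$ {\bf reciprocal} if $|M_{ij}|=|M_{ji}|$ for all $i,j$.

\begin{thm}[The gap for the structured singular value]\label{thm:mu}
Let $n\ge2$.
\begin{enumerate}[\rm (1)]
\item Every $M\in\C^{n\times n}$ satisfies
$\widehat\mu(M)\le\sqrt{n-1}\,\mu(M)$.
\item Let $n=m^2$, and let $z_1,\dots,z_n\in\C$ be the points of an $m\times m$
square grid. The matrix with $M_{ij}=1/(z_i-z_j)$ for $i\ne j$ and $M_{ii}=0$
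satisfies
\[
\frac{\widehat\mu(M)}{\mu(M)}\ge\sqrt{\frac{3(n-1)}{32\,(2+\log n)}} .
\]
\item Every reciprocal $M\in\C^{n\times n}$ satisfies
$\widehat\mu(M)\le C\sqrt{n/\log n}\;\mu(M)$, with $C$ an absolute constant.
\end{enumerate}
\end{thm}

The matrix in (2) is reciprocal, and padding it with zeros covers all large
$n$. So the exponent $1/2$ in (1) is sharp, and (3) is sharp up to the
constant. We do not know whether (3) holds for all matrices.

\subsection{Outline}
Section \ref{sec:prelim} proves the easy upper bounds, namely part (1) of
Theorems \ref{thm:opt} and \ref{thm:mu}. The hardness results occupy Section
\ref{sec:hard}. Section \ref{sec:mu}, which is independent of Section
\ref{sec:hard}, completes the proof of Theorem \ref{thm:mu}.

\section{Preliminaries on Gaussian rounding}\label{sec:prelim}

In both settings a matrix solution supplies a covariance, and a Gaussian
vector with that covariance supplies a scalar solution. We write $|\cdot|$ and
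$|\cdot|_\infty$ for the Euclidean and maximum norms of a vector.

\subsection{Symmetric pencils}

\begin{proof}[Proof of Theorem {\rm\ref{thm:opt}(1)}]
Consider the SDP
\begin{equation}\label{eq:sdp}
\max\sum_{i,l}\tr(B_lQ_{il})\quad\text{subject to}\quad
\sigma\succeq0,\ \ \tr\sigma=1,\ \ Q_{il}\succeq0,\ \
\sum_lQ_{il}=V_i\sigma V_i^* .
\end{equation}
A unit vector of $\R^d\otimes\R^k$ is a $d\times k$ matrix $Z$ with
$\tr ZZ^*=1$. The quadratic form of $\sum V_i^*B_lV_i\otimes P_{il}$ at $Z$ is the
objective of \eqref{eq:sdp} at $\sigma=ZZ^*$ and $Q_{il}=V_iZP_{il}Z^*V_i^*$.
Every feasible point arises in this way. Indeed, take $Z=\sigma^{1/2}$,
$F_i=V_iZ$ and $P_{il}=F_i^\dagger Q_{il}(F_i^\dagger)^*$, where $\dagger$ denotes
the pseudoinverse, and add $I-F_i^\dagger F_i$ to $P_{i1}$. Hence
\eqref{eq:sdp} has value $\widehat\omega_\cK(V)$. Scalar $P_{il}$ show
$\omega_\cK\le\widehat\omega_\cK$.

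Fix a feasible point, and let $\zeta$ be centered Gaussian with covariance
$\sigma$. For a given $i$, split the $Q_{il}$ into a total of $N$ terms $uu^*$,
and let $\xi$ be uniform on the $N$ vectors $\sqrt N u$. Then $\E\xi\xi^*$ is the
covariance of $V_i\zeta$, so
\[
\sum_l\tr(B_lQ_{il})\le\E h(\xi)\le\theta(\cK)\,\E h(V_i\zeta).
\]
Now sum over $i$, using $\sum_ih(V_i\zeta)\le\omega_\cK(V)|\zeta|^2$ and
$\E|\zeta|^2=1$.
\end{proof}

\subsection{Pencils with coefficients of rank one}
The next lemma is standard. Complex Gaussian vectors are always taken to be
circularly symmetric.

\begin{lem}\label{lem:dual}
Let $R$ be the infimum in \eqref{eq:scaling}. There is a $\sigma\succeq0$ with
$\tr\sigma=1$ and $(M\sigma M^*)_{ii}\ge R^2\sigma_{ii}$ for all $i$. Moreover,
$\widehat\mu(M)=R$.
\end{lem}

\begin{proof}
If there is no such $\sigma$, the diagonals of the matrices
$M\sigma M^*-R^2\sigma$ form a compact convex set missing $\R^n_{\ge0}$.
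Separation and a small perturbation give a diagonal $D\succ0$ with
$M^*D^2M\prec R^2D^2$. Then $\|DMD^{-1}\|<R$, which is impossible.

If $\max\|X_i\|<1/R$, then conjugating by a suitable $D\otimes I$ shows that
$L_M(X)$ is invertible. Conversely, let $R>0$ and write $\sigma=ZZ^*$. There are
matrices $X_i$ of norm at most $1/R$ taking row $i$ of $MZ$ to row $i$ of $Z$.
For these, $L_M(X)$ is singular.
\end{proof}

Small ball estimates like the following are also used for rounding in
\cite{LSTZ}.

\begin{lem}\label{lem:tail}
Let $R=\widehat\mu(M)>0$. Let $v$ be complex Gaussian with the covariance
$\sigma$ of Lemma {\rm\ref{lem:dual}}, and put $w=Mv$. Then
\[
\PP(|v_i|>s|w_i|)\le\frac1{1+R^2s^2}\qquad\text{for }s\ge1/R.
\]
In particular, this probability is at most $(Rs)^{-2}$ for every $s>0$.
\end{lem}

\begin{proof}
The variable $|v_i|^2-s^2|w_i|^2$ is a hermitian form $aa^*-s^2bb^*$ in a
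standard Gaussian vector, where $|b|\ge R|a|$. So it has the law of
$\lambda_+E_1-\lambda_-E_2$, with $E_1,E_2$ independent standard exponential
variables, $0\le\lambda_+\le|a|^2$ and $\lambda_-\ge0$. Taking traces gives
$\lambda_--\lambda_+\ge(R^2s^2-1)|a|^2$, whence
$\lambda_-\ge R^2s^2\lambda_+$. The probability is $0$ if $\lambda_+=0$, and is
$\lambda_+/(\lambda_++\lambda_-)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:mu}(1)}]
We may assume $R>0$. If $Rs>\sqrt{n-1}$, Lemma \ref{lem:tail} and a union bound
give a $v\ne0$ with $|v_i|\le s|(Mv)_i|$ for all $i$. Then $L_M(\delta)v=0$ for
some $\delta$ with $|\delta|_\infty\le s$, so $\mu(M)\ge1/s$.
\end{proof}

\section{Symmetric pencils: Optimality of the relaxation}\label{sec:hard}

A {\bf formula} is a conjunction of clauses, each a disjunction of three
literals in distinct variables. The PCP theorem \cite{ALMSS} provides a constant
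$0<\eta<1$ for which it is NP-hard to distinguish satisfiable formulas from
those in which every assignment violates at least a fraction $3\eta$ of the
clauses. We call the latter {\bf far} formulas.

Our main tool converts a formula into a subspace. Below, $\E_w$ is the uniform
average over a finite set $W$.

\begin{prop}\label{prop:subspace}
For every rational $\eps>0$ there are a $q\in\N$ and a polynomial time algorithm
with the following property. From a formula it produces a finite set $W$, a
rational subspace $\cE\subseteq(\R^q)^W$, and a rational quadratic form
$\|\cdot\|^2$ on $\cE$ satisfying $\E_w|b_w|^2\le\|b\|^2$, such that:
\begin{enumerate}[\rm (1)]
\item if the formula is satisfiable, there is a $b\in\cE$ with $\|b\|^2=1+\eps$
whose blocks $b_w$ are all standard basis vectors;
\item if the formula is far, then $\E_w|b_w|_\infty^2\le\eps\|b\|^2$ for every
$b\in\cE$.
\end{enumerate}
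\end{prop}

\subsection{A contraction estimate}
The {\bf labels} of a clause $v$ are the seven assignments to its variables that
satisfy it. Draw $v$ uniformly, and then draw a {\bf query} $u$. It is each of the
three variables of $v$ with probability $1/6$, and a blank symbol with
probability $1/2$. For a label $a$, let $\pi_{vu}(a)$ be the value that $a$
gives to $u$. If $u$ is blank, put $\pi_{vu}(a)=0$. For a function $f(v,a)$ define
\[
(Gf)(u,j)=\E\Big[\sum_{a:\,\pi_{vu}(a)=j}f(v,a)\ \Big|\ u\Big],\qquad
(Tf)(v)=\sum_af(v,a).
\]
In this subsection norms are $L_2$ norms that average over clauses and queries
and sum over labels and values. For example,
$\|Gf\|^2=\E_u\sum_j(Gf)(u,j)^2$.

For $S\subseteq\{1,\dots,N\}$, let $G_S$ be the $N$-fold tensor product with
factor $G$ in the positions of $S$ and the identity elsewhere. The following
lemma and its proof are adapted from \cite{DS}.

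\begin{lem}\label{lem:contract}
Let $\beta=(1-\eta^2/32)^{1/2}$. For a far formula and every $f\ge0$,
\[
\|G_Sf\|\le\beta^{|S|}\,\|T^{\otimes N}f\| .
\]
\end{lem}

\begin{proof}
We first show $\|Gf\|\le\beta\|Tf\|$. Put $m=Tf$ and assume $\E m^2=1$. Let
$\bar m=\E m$ and $s=\|m-\bar m\|$, so that $\bar m^2=1-s^2$. If $G_0$ is defined
like $G$, but conditioning on a nonblank query, then
\[
\|Gf\|^2=\tfrac12\bar m^2+\tfrac12\|G_0f\|^2 .
\]
By Jensen's inequality, $\|G_0f'\|\le\|Tf'\|$ for all $f'\ge0$. This settles the
case $s\ge\eta/4$.

Now let $s<\eta/4$. Write $f=mp$, where each $p(v,\cdot)$ is a probability vector.
Each $(G_0p)(u,\cdot)$ is then a probability vector, so
\[
\|G_0p\|^2\le\E_u\max_j(G_0p)(u,j)\le1-\eta .
\]
For the last inequality, note that the maximizing values $j$ form an assignment.
In each clause it violates, every label disagrees with it on at least one of
the three variables. Since $f\le p+|m-\bar m|\,p$, we obtain
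$\|G_0f\|\le\sqrt{1-\eta}+s\le1-\eta/4$. Again $\|Gf\|\le\beta$.

Next let $K$ be any operator with nonnegative entries acting on the other
tensor factors. Applying the bound just proved to each slice of $(I\otimes K)f$
gives
\[
\|(G\otimes K)f\|\le\beta\|(T\otimes K)f\|\qquad(f\ge0).
\]
Likewise $\|(I\otimes K)f\|\le\|(T\otimes K)f\|$. Replace the factors of $G_S$ by
$T$, one at a time.
\end{proof}

\subsection{From formulas to subspaces}

\begin{proof}[Proof of Proposition {\rm\ref{prop:subspace}}]
Choose $\ell$, and then $N\ge\ell$, so that
\begin{equation}\label{eq:choice}
\beta^\ell\eps^{-1/2}+(7^\ell\ell/N)^{1/2}\le\eps^{1/2}.
\end{equation}
Let $W$ be the set of $N$-tuples of clauses. A label of $w\in W$ is a tuple of
labels of its clauses, so there are $q=7^N$ of them.

Draw $w$ uniformly and, independently, a uniform $\ell$-element set
$S\subseteq\{1,\dots,N\}$. Form $u$ from $w$ by replacing each clause with
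position in $S$ by an independent query. Note that $u$ determines $S$. Let
$\pi_{wu}$ act on labels by the maps $\pi$ in the positions of $S$, and by the
identity elsewhere.

Let $\cE$ consist of those $b\in(\R^q)^W$ for which, for every $u$, the vector
\[
b_u(j):=\sum_{a:\,\pi_{wu}(a)=j}b_w(a)
\]
is the same for all $w$ that can produce $u$. Set
\[
\|b\|^2=\E|b_w|^2+\eps\,\E|b_u|^2 .
\]
Since $N$ is a constant, these data can be computed in polynomial time. A
satisfying assignment selects a label for every $w$, and the corresponding
basis vectors prove (1).

Suppose the formula is far, and let $b\in\cE$. Choose labels $a_w$ with
$|b_w(a_w)|=|b_w|_\infty$, and put $A^2=\E|b_w|_\infty^2$. Write
\begin{equation}\label{eq:err}
b_u(\pi_{wu}(a_w))=b_w(a_w)+e_{wu}.
\end{equation}
Here $e_{wu}$ is a sum of at most $7^\ell$ entries $b_w(a)$ with $a\ne a_w$. A
given $a$ occurs only if $S$ contains the first position in which $a$ and $a_w$
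differ. This has probability $\ell/N$. By Cauchy--Schwarz,
\begin{equation}\label{eq:errbound}
\E\,e_{wu}^2\le7^\ell\,\frac\ell N\,\|b\|^2 .
\end{equation}

Let $f(w,a)$ equal $|b_w|_\infty$ if $a=a_w$, and $0$ otherwise. Then
$\|T^{\otimes N}f\|=A$, and Lemma \ref{lem:contract} gives
\begin{equation}\label{eq:pair}
\E\big[\,|b_w|_\infty\,|b_u(\pi_{wu}(a_w))|\,\big]
=\E_u\sum_j(G_Sf)(u,j)\,|b_u(j)|
\le\beta^\ell A\,\eps^{-1/2}\|b\| .
\end{equation}
Combining \eqref{eq:err}, \eqref{eq:errbound} and \eqref{eq:pair} yields
\[
A^2\le A\,\big(\beta^\ell\eps^{-1/2}+(7^\ell\ell/N)^{1/2}\big)\|b\| .
\]
By \eqref{eq:choice}, this proves (2).
\end{proof}

\subsection{From subspaces to pencils}
Let $\xi$ be a finitely supported random vector in $\R^r$ with a symmetric
distribution, and let $\gamma$ be as in \eqref{eq:theta}. With independent copies
$\xi_a$ of $\xi$, define
\[
\Phi(y)=\E\,h\Big(\sum_{a=1}^qy_a\xi_a\Big),\qquad y\in\R^q .
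\]
On a standard basis vector, $\Phi$ equals $\E h(\xi)$. On vectors with no large
coordinate it is close to the Gaussian value.

\begin{lem}\label{lem:clt}
For every $\tau>\E h(\gamma)$ there is a constant $C$, independent of $q$, such that
$\Phi(y)\le\tau|y|^2+C|y|_\infty^2$ for all $y\in\R^q$.
\end{lem}

\begin{proof}
By homogeneity, assume $|y|=1$. The function $h$ is continuous and
$0\le h(u)\le C_0|u|^2$, so $\Phi(y)\le C_1:=C_0\E|\xi|^2$. Along any sequence of
unit vectors with $|y|_\infty\to0$, the sums $\sum y_a\xi_a$ converge in law to
$\gamma$ by Lindeberg's theorem. Their fourth moments are bounded, so
$\Phi(y)\to\E h(\gamma)$. Hence there is a $\kappa>0$ such that $\Phi(y)\le\tau$
whenever $|y|_\infty\le\kappa$. Take $C=C_1/\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:opt}(2)}]
Choose $\xi$ with $\alpha:=\E h(\xi)>c\,\E h(\gamma)$. Since $h$ is even and
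continuous, we may assume that $\xi$ is uniform on a finite symmetric list of
rational vectors, with repetitions allowed. Choose $\tau>\E h(\gamma)$ with
$\alpha>c\tau$. Take $C$ from Lemma \ref{lem:clt}, and then a rational $\eps>0$ with
\begin{equation}\label{eq:gap}
\frac\alpha{1+\eps}>c\,(\tau+C\eps).
\end{equation}

Apply Proposition \ref{prop:subspace} to a formula, and let
\[
\Omega=\max\{\E_w\Phi(b_w)\mid b\in\cE,\ \|b\|\le1\}.
\]
If the formula is satisfiable, then $\Omega\ge\alpha/(1+\eps)$. If it is far, then
$\Omega\le\tau+C\eps$ by Lemma \ref{lem:clt}. By \eqref{eq:gap}, an approximation
of $\Omega$ within $c$ distinguishes the two cases.

It remains to write $\Omega$ as $\omega_\cK(V)$. Let $i=1,\dots,g$ enumerate the
pairs consisting of a $w\in W$ and one of the equally likely outcomes of
$(\xi_1,\dots,\xi_q)$. Thus $g$ is a constant multiple of $|W|$. Put
$U_ib=\sum_ab_w(a)\xi_a$, so that $\E_w\Phi(b_w)=\frac1g\sum_ih(U_ib)$.

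In a rational basis of $\cE$, let $K\succ0$ be the matrix of the form
$g\|b\|^2$. Factor $K^{-1}=FF^*$ with $F$ rational and rectangular. This takes
polynomial time: diagonalize by congruence, and write each diagonal entry
$s/t=st/t^2$ as a sum of rational squares using the binary expansion of $st$.
The matrix $F$ maps the Euclidean unit ball onto $\{b\mid g\|b\|^2\le1\}$. Hence
$V_i=U_iF$ satisfies $\omega_\cK(V)=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:cube}}]
Let $a$ attain the minimum in \eqref{eq:btn}. Let $J$ be the diagonal matrix of
the signs of the $a_k$, and take $\cK=[-J,J]$, so that $h(u)=|u^*Ju|$. Let
$\xi=\sqrt{r|a_k|}\,e_k$ with $k$ uniform in $\{1,\dots,r\}$. Then $\E h(\xi)=1$
and $\E h(\gamma)=1/\vartheta(r)$. Thus $\theta(\cK)\ge\vartheta(r)$, and Theorem
\ref{thm:opt}(2) applies. The coefficients $A_i=V_i^*JV_i$ have rank at most $r$.
The last assertion follows because $\vartheta(r)\to\infty$.
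\end{proof}

\begin{remark}
Two further consequences are immediate.
\begin{enumerate}[\rm (1)]
\item The proof of Theorem \ref{thm:opt}(2) does not use that $\cK$ is a polytope.
It applies to every compact convex $\cK$ containing $0$ with $h\not\equiv0$.
\item For symmetric $A_i$, the largest spectral radius of $\sum\delta_iA_i$ over
the unit polydisc lies between $\omega(L)$ and $2\omega(L)$. So the structured
singular value for \emph{repeated} complex scalar blocks is NP-hard to
approximate within any constant.
\end{enumerate}
\end{remark}

\section{Pencils without symmetry: The size of the gap}\label{sec:mu}

\subsection{Cauchy matrices}
Let $z_1,\dots,z_n\in\C$ be distinct, and let $M_{ij}=1/(z_i-z_j)$ for $i\ne j$,
with $M_{ii}=0$. Write $M_S$ for the principal submatrix indexed by $S$, with
$\det M_\varnothing=1$. In the principal minors of $M$, all cycles of length greater
than two cancel. This is the classical identity between a squared Pfaffian and
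a hafnian known from the Ising model; see \cite{DSZ}. We include a proof.

\begin{lem}\label{lem:cauchy}
If $i\in S$, then
$\det M_S=\sum_{j\in S\smallsetminus\{i\}}M_{ij}^2\det M_{S\smallsetminus\{i,j\}}$.
\end{lem}

\begin{proof}
We may assume $|S|\ge2$. Let $K=M_{S\smallsetminus\{i\}}$, and let $A$ be its
adjugate. Expanding along row and column $i$ gives
\[
\det M_S=\sum_{j,k}\frac{A_{jk}}{(z_i-z_j)(z_i-z_k)} .
\]
The terms with $j=k$ form the asserted sum. For $j\ne k$ use
\[
\frac1{(z_i-z_j)(z_i-z_k)}=K_{jk}\Big(\frac1{z_i-z_j}-\frac1{z_i-z_k}\Big).
\]
Since $K$ is skew-symmetric, the total coefficient of $1/(z_i-z_j)$ is
\[
\sum_kA_{jk}K_{jk}-\sum_kA_{kj}K_{kj}=-(AK)_{jj}+(KA)_{jj}=0 .\qedhere
\]
\end{proof}

Thus $\det L_M$ is a matching polynomial. Its zeros can be controlled by an
induction of the kind used by Heilmann and Lieb \cite{HL}.

\begin{lem}\label{lem:match}
For this matrix, $\mu(M)^2\le4\max_i\sum_j|M_{ij}|^2$.
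\end{lem}

\begin{proof}
Suppose $|\delta|_\infty^2\sum_j|M_{ij}|^2\le1/4$ for all $i$. Let $p_S$ be the
principal minor of $L_M(\delta)$ indexed by $S$, so that
\[
p_S=\sum_{T\subseteq S}\det M_T\prod_{k\in T}(-\delta_k).
\]
For $i\in S$, Lemma \ref{lem:cauchy} gives
\[
p_S=p_{S\smallsetminus\{i\}}+\sum_{j\in S\smallsetminus\{i\}}
\delta_i\delta_jM_{ij}^2\,p_{S\smallsetminus\{i,j\}} .
\]
We claim that $|p_S|\ge\frac12|p_{S\smallsetminus\{i\}}|$. By induction on $|S|$ we
have $|p_{S\smallsetminus\{i,j\}}|\le2|p_{S\smallsetminus\{i\}}|$. So the last sum
has modulus at most $\frac12|p_{S\smallsetminus\{i\}}|$, which proves the claim. As
$p_\varnothing=1$, it follows that $\det L_M(\delta)\ne0$.
\end{proof}

The cancellation relies on the commutativity of the $\delta_i$, and the
matricial relaxation does not see it.

\begin{proof}[Proof of Theorem {\rm\ref{thm:mu}(2)}]
For diagonal $D\succ0$, the transpose of $DMD^{-1}$ is $-D^{-1}MD$, so these
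matrices have the same norm. The three lines theorem, applied to $D^tMD^{-t}$ on
$|{\rm Re}\,t|\le1$, gives $\|M\|\le\|DMD^{-1}\|$. Hence $\widehat\mu(M)=\|M\|$.

We may assume that the grid has spacing $1$ and center $0$. Then
$\sum|z_i|^2=n(n-1)/6$. Also
\[
\sum_{i,j}z_iM_{ij}=\frac12\sum_{i\ne j}(z_i-z_j)M_{ij}=\frac{n(n-1)}2 .
\]
The left side is at most $\|M\|\sqrt n\,(\sum|z_i|^2)^{1/2}$, so
$\widehat\mu(M)^2\ge3(n-1)/2$.

The $k$th square ring around a grid point contains at most $8k$ grid points, each
at distance at least $k$ from it. By Lemma \ref{lem:match},
\[
\mu(M)^2\le4\sum_{k=1}^m\frac{8k}{k^2}\le32(1+\log m)=16(2+\log n).\qedhere
\]
\end{proof}

\subsection{The logarithm is necessary for reciprocal matrices}
Theorem \ref{thm:mu}(3) follows from two inequalities that hold for all matrices.
We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\begin{prop}\label{prop:two}
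Let $M\in\C^{n\times n}$ have $\mu(M)>0$. Then:
\begin{enumerate}[\rm (1)]
\item $\sum_j|M_{ij}M_{ji}|\le\mu(M)^2$ for every $i$;
\item $\widehat\mu(M)^2\log\big(\widehat\mu(M)/\mu(M)\big)\le C\|M\|_\HS^2$, with $C$
an absolute constant.
\end{enumerate}
\end{prop}

The proof of (1) is a Schwarz lemma argument of the type used in \cite{AASV}.
For (2) we truncate the Gaussian solution of Section \ref{sec:prelim} and estimate
a resolvent from both sides. Two lemmas are needed. Denote the singular values
of $T$ by $s_k(T)$, and set
\[
\nu(t,T)=\#\{k\mid s_k(T)>t\},\qquad \Lambda(T)=\sum_k\log\big(1+s_k(T)^4\big).
\]

\begin{lem}\label{lem:res}
If $T$ has spectral radius at most $1/2$, then $\|(I-T)^{-1}\|\le4e^{4\Lambda(T)}$.
\end{lem}

\begin{proof}
Let $\lambda_k$ be the eigenvalues of $T$. By the log-majorization theorems of Weyl
and Horn \cite[Chapters II--III]{Bha}, both $\prod(1+|\lambda_k|^4)$ and
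$\prod(1+s_k(T^4))$ are at most $e^{\Lambda(T)}$. Since
$s_k(I-T^4)\le1+s_k(T^4)$,
\[
\|(I-T^4)^{-1}\|\,|\det(I-T^4)|\le e^{\Lambda(T)} .
\]
Since $1-a\ge(1+a)^{-2}$ for $0\le a\le1/2$, we also have
$|\det(I-T^4)|\ge e^{-2\Lambda(T)}$. Finally,
$(I-T)^{-1}=(I+T+T^2+T^3)(I-T^4)^{-1}$, and the first factor has norm at most
$4e^{\Lambda(T)}$.
\end{proof}

The second lemma uses Cwikel's dyadic decomposition \cite{Cwi}. No independence is
assumed in it.

\begin{lem}\label{lem:cwikel}
Let $A$ have mutually orthogonal columns of norms $\alpha_k$. Let $D$ be a random
nonnegative diagonal matrix with $\PP(D_{ii}>t)\le t^{-4}$ for all $i$ and all
$t>0$. Then for $\lambda>0$,
\[
\E\,\nu(3\lambda,DA)\le8\lambda^{-4}\sum_k\alpha_k^4 .
\]
\end{lem}

\begin{proof}
For $j,l\in\mathbb Z$, let $D_j$ retain the entries of $D$ in $(2^{j-1},2^j]$, and let
$A_l$ retain the columns of $A$ with $\alpha_k\in(2^{l-1}\lambda,2^l\lambda]$. Write
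$DA=Y+Z$, where $Y=\sum_{j+l\le0}D_jA_l$. For a fixed value of $j+l$, the matrices
$D_jA_l$ occupy disjoint rows and disjoint columns, and have norm at most
$2^{j+l}\lambda$. Therefore $\|Y\|\le2\lambda$, and
\[
\nu(3\lambda,DA)\le\nu(\lambda,Z)\le\lambda^{-2}\|Z\|_\HS^2 .
\]
The entry $D_{ii}A_{ik}$ occurs in $Z$ only if $D_{ii}\alpha_k>\lambda/2$. The tail
bound gives $\E[D_{ii}^2;\,D_{ii}>t]\le2t^{-2}$. Hence
\[
\E\|Z\|_\HS^2\le\sum_{i,k}|A_{ik}|^2\,\frac{8\alpha_k^2}{\lambda^2}
=\frac8{\lambda^2}\sum_k\alpha_k^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:two}}]
(1) Normalize $\mu(M)=1$, and let $\delta'$ denote the variables other than
$\delta_i$. On the open unit polydisc,
\[
\det L_M(\delta)=\big(\det L_M(\delta)|_{\delta_i=0}\big)\,
\big(1-\delta_if(\delta')\big),
\]
where, by taking a Schur complement, $f$ is holomorphic and
\[
f(\delta')=M_{ii}+\sum_{j\ne i}M_{ij}M_{ji}\delta_j+O(|\delta'|^2).
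\]
The determinant does not vanish there, so $|f|\le1$. Restrict $f$ to a disc
$\delta_j=t\epsilon_j$, where $|\epsilon_j|=1$ and $M_{ij}M_{ji}\epsilon_j\ge0$. The
Schwarz--Pick lemma gives $\sum_{j\ne i}|M_{ij}M_{ji}|\le1-|M_{ii}|^2$.

(2) Normalize $\widehat\mu(M)=1$. Put $x=1/\mu(M)$ and $H=\|M\|_\HS$, so that
$H\ge\|M\|\ge1$. Take $v$ and $w=Mv$ as in Lemma \ref{lem:tail}. Call $i$ \emph{bad}
if $|v_i|>\frac x2|w_i|$. Set $\delta_i=v_i/w_i$ if $i$ is not bad and $w_i\ne0$, and
$\delta_i=0$ otherwise. Let $\Delta=\diag(\delta)$.

The spectral radius of $\Delta M$ is at most $\mu(M)|\delta|_\infty\le1/2$. The vector
$e=v-\Delta w$ is the restriction of $v$ to the bad indices. Each index is bad with
probability at most $4/x^2$, so
\begin{equation}\label{eq:resid}
\E|e|^2\le\frac2x\sum_i(\E|v_i|^4)^{1/2}=\frac{2\sqrt2}x\le\frac3x .
\end{equation}

By the singular value decomposition, $M=AB^*$, where $A$ and $B$ each have orthogonal
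columns of norms $s_k(M)^{1/2}$. The matrix $T=B^*\Delta A$ has the same spectrum as
$\Delta M$. Moreover, $(I-T)B^*v=B^*e$, so $w=A(I-T)^{-1}B^*e$. By Lemma \ref{lem:res},
\begin{equation}\label{eq:key}
|w|\le4H\exp(4\Lambda(T))\,|e| .
\end{equation}

By Lemma \ref{lem:tail}, the matrix $D=|\Delta|^{1/2}$ satisfies the hypothesis of
Lemma \ref{lem:cwikel}. Since $T=(DB)^*U(DA)$ with $U$ unitary,
\[
\E\,\nu(t,T)\le\E\,\nu(\sqrt t,DA)+\E\,\nu(\sqrt t,DB)\le1296\,H^2t^{-2}.
\]
Consequently, with $C_1=1296\pi$,
\begin{equation}\label{eq:Lambda}
\E\Lambda(T)=\int_0^\infty\E\,\nu(t,T)\,\frac{4t^3}{1+t^4}\,dt\le C_1H^2 .
\end{equation}

We have $\E|w|^2\ge1$ and $\E|w|^4\le2(\E|w|^2)^2$. By the Paley--Zygmund inequality,
$|w|^2\ge1/2$ with probability at least $1/8$. By \eqref{eq:resid} and
\eqref{eq:Lambda}, each of the inequalities $|e|^2\le60/x$ and
$\Lambda(T)\le20C_1H^2$ fails with probability at most $1/20$. So some outcome satisfies
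all three, and \eqref{eq:key} gives
\[
\sqrt{x/120}\le4H\exp(80C_1H^2).
\]
Since $H\ge1$, it follows that $\log x\le CH^2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:mu}(3)}]
By Theorem \ref{thm:mu}(1) we may assume $\mu(M)>0$. As $M$ is reciprocal, Proposition
\ref{prop:two}(1) gives $\|M\|_\HS^2\le n\,\mu(M)^2$. Put $x=\widehat\mu(M)/\mu(M)$.
Proposition \ref{prop:two}(2) now reads $x^2\log x\le Cn$. Hence either $x\le n^{1/4}$
or $x^2\le4Cn/\log n$, and both cases give the asserted bound.
\end{proof}

\end{document}
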